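\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\jj}{\hat{\jmath}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Computational Complexity of Information Extraction\\ in the Quantum Sawtooth Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Quantum maps are among the simplest dynamical systems that a quantum computer can simulate. One iteration on $N$ levels takes a number of gates polynomial in $n_q=\log_2N$ \cite{schack,GS,BCMS}, and small instances have been run on real hardware \cite{henry,review}. However, a simulation is useful only through the numbers that are measured at its end. A fast circuit for the wave function gives no advantage if a classical computer can reach these numbers by another route.

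Casati and Montangero \cite{CM} studied the measurement stage for the sawtooth map (see also \cite{BCMS2}). They reported a quadratic gain for the localization length and, at a fixed number $t$ of iterations, an exponential gain for the mean square deviation of the momentum. Mostly polynomial gains were later found for the kicked Harper model \cite{LG}, and the exponential gain at fixed $t$ is restated in the more recent account \cite{BC}. These gains are measured against one classical method, the propagation of the whole wave function by fast Fourier transform. We know of no result that excludes a better method for any of these maps. Computational hardness is known for driven many-body Hamiltonians \cite{floquet} and for a few oscillators coupled to qubits \cite{BDK}. There the computation is written into many couplings or into an externally chosen sequence of gates. The sawtooth map has one degree of freedom and two parameters, and all its iterations are identical.

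In this paper we prove that the sawtooth map is nevertheless a universal quantum computer. Any circuit can be written into the two parameters and the center of an initial coherent state, and its output is read from the mean square deviation. Estimating this quantity is therefore BQP-complete. The quantum gain is superpolynomial against \emph{every} classical algorithm, unless all quantum computations can be simulated classically in polynomial time. The encoding stays accurate for exponentially many iterations, and at such times the problem is PSPACE-complete. We also show that the gain requires $t$ to grow. At fixed $t$, a classical algorithm polynomial in $n_q$ estimates the mean square deviation and the momentum histogram with the same additive accuracy as the quantum measurements.

Section~\ref{saw} defines the model and states the universality theorem. In Section~\ref{res} the map is reduced, near a resonance, to a driven system with an arbitrary drive. Section~\ref{circ} uses this drive to run a circuit. The consequences for measurements are drawn in Section~\ref{meas}, and the classical algorithm is given in Section~\ref{clas}. Section~\ref{concl} discusses the scope of the results.

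\section{Sawtooth Map}
\label{saw}

One iteration of the quantum sawtooth map is the operator
$\hat U=e^{-\ii T\hat n^2/2}e^{\ii k(\hat\theta-\pi)^2/2}$, whose classical limit depends on $K=kT$. We use the version with $N=2^{n_q}$ levels, which the algorithm of \cite{BCMS} implements with $O(n_q^2)$ gates.

Put $e(y)=\exp(2\pi\ii y)$, and let $I_M$ be the set of integers in $[-M/2,M/2)$. The momentum takes the values $n\in I_N$ and the angle the values $\theta=\pi+2\pi x/N$, $x\in I_N$. With a suitable choice of signs for the basis vectors, $\langle x|n\rangle=N^{-1/2}e(nx/N)$ and
\begin{equation}
\hat U=e(-\beta\hat n^2)\,e(\alpha\hat x^2),\qquad
\alpha=\frac{\pi k}{N^2},\quad \beta=\frac{T}{4\pi}.
\label{map}
\end{equation}
Only $\alpha,\beta$ modulo $1$ matter. We take them in $[0,1)$, with $3n_q$ binary digits each.

The coherent state $\psi_0$ with center $n_0,x_0\in I_N$ has momentum amplitudes proportional to $g_0(n)$, $n\in I_N$, where
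\begin{equation}
g_0(y)=(2/N)^{1/4}\exp\!\big(-\pi(y-n_0)^2/N\big)\,e(-x_0y/N).
\label{coh}
\end{equation}
The quantity to be extracted is the mean square deviation in units of the system size,
\begin{equation}
\Delta(t)=N^{-2}\bra{\psi_0}\hat U^{-t}(\hat n-n_0)^2\hat U^t\ket{\psi_0}\in[0,1].
\end{equation}

By a circuit we mean a sequence of Hadamard, $\pi/8$ and nearest-neighbor controlled-$Z$ gates on a line of qubits. This set of gates is universal \cite{NC}.

\begin{theorem}\label{main}
Let $\mathcal C$ be a circuit of $N_g\ge1$ gates on $\nu$ qubits, and let $p_r$ be the probability that the first qubit of $\mathcal C^r\ket{0\dots0}$ reads $1$. Given $\mathcal C$ and an integer $s\ge1$, a deterministic classical algorithm computes $n_q,\alpha,\beta,n_0,x_0$ and an integer $P=O(\nu^3N_g)$ such that
\begin{equation}
\Big|\Delta(rP)-\frac{p_r}{4}\Big|\le2^{-s}\qquad\text{for all integers }0\le r\le2^s .
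\end{equation}
Its running time and $n_q$ are polynomial in $\nu$, $N_g$ and $s$.
\end{theorem}

The next two sections contain the proof.

\section{Dynamics near a resonance}
\label{res}

When $\alpha$ is close to a fraction $a/q$, a kick splits a narrow packet into $q$ copies, spaced by $N/q$ in momentum. The copies share one envelope, and their amplitudes form a vector in $\mathbb C^q$. With angle and momentum exchanged, this is the picture behind the pseudoclassical theory of the kicked rotor \cite{FGR,RGA,ZW}. We need a version with an error bound, in which the envelope oscillates harmonically and acts on the amplitudes as a classical force.

Let $q\ge3$ be odd and $a,b\in\{1,\dots,q-1\}$. On $\mathbb C^q$ take a basis $\ket j$, $j\in I_q$, with $\jj\ket j=j\ket j$. Labels are understood modulo $q$. For integer $x$ put $\check v(x)=\sum_{j\in I_q}v(j)e(jx/q)$. Let $A$ be the unitary that multiplies $\check v(x)$ by $e(ax^2/q)$, and put $Q=e(-b\jj^2/q)$ and $C=QA$. A real sequence $\xi_t$ defines the driven system
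\begin{equation}
v_t=e(-\xi_t\jj)\,C\,v_{t-1},\qquad v_0=\ket0 .
\label{driven}
\end{equation}

\begin{lemma}\label{reduce}
There is an absolute constant $c_0$ with the following property. Let $P\ge2$ be an integer, $\zeta=e(1/(2P))$, $z\in\mathbb Q+\ii\mathbb Q$, $\xi_t=\re(z\zeta^t)$ and $\Lambda=q+P+|z|$. For any $N=2^{n_q}\ge\Lambda^{c_0}$ one can compute $\alpha,\beta,n_0,x_0$, in time polynomial in $n_q$ and the length of $z$, such that for all $t\ge0$
\begin{equation}
\big|\Delta(t)-q^{-2}\bra{v_t}\jj^2\ket{v_t}\big|\le(t+1)\Lambda^{c_0}N^{-1/4}.
\label{rederr}
\end{equation}
\end{lemma}

\begin{proof}
The symbol $O^*$ hides a fixed power of $\Lambda$, uniformly in $t$ and $N$. The constant $c_0$ is taken large compared with these powers.

\emph{Parameters.} Choose $\Gamma$ so that $N\Gamma/2$ is the integer in $[N^{1/4},N^{1/4}+q)$ congruent to $b+N/2$ modulo $q$. Then $2N^{-3/4}\le\Gamma\le4N^{-3/4}$. Set
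\begin{equation}
\lambda=q(1+\Gamma),\quad \mu=\frac{2-2\cos(\pi/P)}{\lambda},\quad
\beta=\frac{\lambda}{2N},\quad \alpha=\frac aq-\frac{\mu}{2N}.
\label{par}
\end{equation}
The number $\beta$ has at most $3n_q$ binary digits. Rounding $\alpha$ to $3n_q$ digits changes $\hat U$ by $O(1/N)$ in norm, which is absorbed in (\ref{onestep}) below. For integers $n,j$ and $y=n-jN/q$, expanding the square gives
\[
\beta n^2-jn=\beta y^2+\Gamma jy+\frac{N(\Gamma-1)}{2q}j^2 .
\]
Since $N(\Gamma-1)/2\equiv b\pmod q$,
\begin{equation}
e(-\beta n^2)=e(-\beta y^2)\,e(-\Gamma jy)\,e(-bj^2/q).
\label{split}
\end{equation}

\emph{Envelope.} For $g\in L^2(\mathbb R)$ put $\tilde g(x)=N^{-1/2}\int g(y)e(xy/N)\,dy$. Starting from (\ref{coh}), define normalized Gaussians $g'_t,g_t$ by
\[
\tilde g'_t(x)=e\big(-\mu x^2/(2N)\big)\,\tilde g_{t-1}(x),\qquad g_t(y)=e(-\beta y^2)\,g'_t(y).
\]
Under this evolution the Heisenberg operators of momentum and position, and hence their means $y_t,x_t$, obey
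\[
y_t=y_{t-1}-\mu x_{t-1},\qquad x_t=x_{t-1}+\lambda y_t .
\]
The matrix $\Omega$ of this map has determinant $1$ and trace $2\cos\omega$, where $\omega=\pi/P$. Therefore
\[
\Omega^t=\frac{\Omega\sin t\omega-\sin(t-1)\omega}{\sin\omega}=O^*(1).
\]
The normal densities $|g_t|^2$ and $|\tilde g_t|^2$ thus have standard deviations $O^*(\sqrt N)$. By the uncertainty relation, their inverse standard deviations are $O^*(N^{-1/2})$.

Take integers $n_0$ and $x_0$ within $1$ of $\re z/\Gamma$ and of $\re(z-z\zeta)/(\Gamma\mu)$. Without this rounding, $\Gamma y_t$ and $\xi_t$ would agree at $t=0,1$, and they satisfy the same second-order recurrence. Hence
\begin{equation}
\Gamma y_t=\xi_t+O^*(\Gamma),\qquad x_t,\,y_t=O^*(N^{3/4}).
\label{center}
\end{equation}
For a function with a bounded number of monotone pieces, the sum over a translate of $\mathbb Z$ differs from the integral by at most a constant times the maximum. So, on any such translate,
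\begin{equation}
\sum_y|g_t(y)|^2=1+O^*(N^{-1/2}),\qquad \sum_y(y-y_t)^2|g_t(y)|^2=O^*(N).
\label{sums}
\end{equation}

\emph{One iteration.} Define $E(v,g)\in\mathbb C^N$ by its momentum amplitudes. Its angle amplitudes follow by Poisson summation:
\begin{equation}
\langle n|E(v,g)\rangle=\sum_{j\in\mathbb Z}v(j)\,g(n-jN/q),\qquad
\langle x|E(v,g)\rangle=\sum_{l\in\mathbb Z}\check v(x+lN)\,\tilde g(x+lN).
\label{embed}
\end{equation}
For $n\in I_N$, the main term of the first sum is given by the unique $j\in I_q$ with $-N/(2q)\le n-jN/q<N/(2q)$. For $x\in I_N$, the main term of the second is $l=0$. For our Gaussians, all other terms are evaluated at distance at least $N/(4q)$ from the center. For a unit vector $v$ they contribute at most $N^{O(1)}\exp(-N/\Lambda^{O(1)})\le N^{-1}$ to the norm, and we omit them.

By the second formula, the kick sends $E(v_{t-1},g_{t-1})$ to $E(Av_{t-1},g'_t)$. By the first formula and (\ref{split}), the free rotation then gives the amplitudes
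\[
e(-\Gamma jy)\,(Cv_{t-1})(j)\,g_t(y),\qquad y=n-jN/q .
\]
Replacing $\Gamma y$ by $\xi_t$ turns them into those of $E(v_t,g_t)$. The phase factor changes by at most $\pi q(\Gamma|y-y_t|+|\Gamma y_t-\xi_t|)$. By (\ref{center}) and (\ref{sums}),
\begin{equation}
\big\|\hat UE(v_{t-1},g_{t-1})-E(v_t,g_t)\big\|=O^*(\Gamma\sqrt N)=O^*(N^{-1/4}).
\label{onestep}
\end{equation}

Also $\psi_0=E(v_0,g_0)+O^*(N^{-1/2})$, so unitarity gives $\hat U^t\psi_0=E(v_t,g_t)+(t+1)O^*(N^{-1/4})$. Finally, $(n-n_0)^2/N^2$ differs from $j^2/q^2$ by at most $2|y-n_0|/N$. The mean of this difference in $E(v_t,g_t)$ is $O^*(N^{-1/4})$. Together with (\ref{sums}) this proves (\ref{rederr}).
\end{proof}

Since $\jj$ has integer eigenvalues, only $\xi_t$ modulo $1$ enters (\ref{driven}). By Kronecker's approximation theorem, a sinusoid of large amplitude can follow a prescribed sequence modulo $1$. The next lemma finds the amplitude efficiently.

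\begin{lemma}\label{kron}
Let $P\ge2$ be a power of two, $\zeta=e(1/(2P))$, and let $\xi_t$ be rational numbers with $\xi_{t+P}=-\xi_t$. Given an integer $d\ge1$, one can find $z\in\mathbb Q+\ii\mathbb Q$ such that $\re(z\zeta^t)-\xi_t$ is within $2^{-d}$ of an integer for every $t$. The time needed, and hence the length of $z$, is polynomial in $P$, $d$ and the length of $\xi_0,\dots,\xi_{P-1}$.
\end{lemma}

\begin{proof}
We use \cite[Prop.~1.39]{LLL}. Given rationals $\gamma_0,\dots,\gamma_{P-1}$ and $0<\epsilon<1$, it finds in polynomial time integers $f_t$ and $1\le W\le2^{P(P+1)/4}\epsilon^{-P}$ with $|f_t-W\gamma_t|\le\epsilon$. Take $\epsilon=1/(4P)$, and let $\gamma_t$ approximate $\cos(\pi t/P)$ to $O(P^2)$ digits. Then $|f_t-W\cos(\pi t/P)|\le1/(2P)$.

Let $F(y)=\sum_{t=0}^{P-1}f_ty^t$. For odd $l\not\equiv\pm1\pmod{2P}$ we have $\sum_{t=0}^{P-1}\cos(\pi t/P)\zeta^{lt}=0$, so $|F(\zeta^l)|\le1/2$. Moreover $F(\zeta^l)\ne0$ for every odd $l$. Indeed $f_0=W\neq0$, $\deg F<P$, and $y^P+1$ is irreducible over $\mathbb Q$.

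Identify a sequence satisfying $\xi_{t+P}=-\xi_t$ with $(\xi_0,\dots,\xi_{P-1})$. The time shift $S$ is then an integer matrix. It has orthogonal eigenvectors $(\zeta^{lt})_t$ with eigenvalues $\zeta^l$, $l$ odd. Hence $F(S)$ is an integer matrix, invertible over $\mathbb Q$. Put $d'=d+\log_2P$, round $F(S)^{-d'}\xi$ to a nearest integer vector $u$, and set
\[
\xi'=\xi-F(S)^{d'}u=F(S)^{d'}\big(F(S)^{-d'}\xi-u\big).
\]
Then $\xi'\equiv\xi$ modulo $1$. The part of $\xi'$ along the eigenvectors with $l\not\equiv\pm1$ has norm at most $2^{-d'}\sqrt P/2\le2^{-d-1}$. The remaining part is $\re(z\zeta^t)$ with $z=(2/P)\sum_{t=0}^{P-1}\xi'_t\zeta^{-t}$. Compute $\xi'$ in exact rational arithmetic, and $z$ to within $2^{-d-1}$.
\end{proof}

\section{Simulation of a quantum circuit}
\label{circ}

We may now choose the drive in (\ref{driven}) freely for $P$ steps, after which it repeats with alternating sign. The operator $C$ is a quantum cat map \cite{HB}. We choose it so that it carries $\jj$ through a short cycle of operators, and we let the drive act on one of them at a time. A periodic Clifford evolution with one controllable rotation is used in this way, for a chain of qubits, in \cite{stephen}. Our qubits are signs of modular variables, an idea that goes back to \cite{GKP}. The construction has five steps.

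\medskip\noindent{\sc I.} \emph{Free motion.}
Let $X\ket j=\ket{j+1}$, $Z=e(\jj/q)$, and let $h=(q+1)/2$ be the inverse of $2$ modulo $q$. The operators $D(u,w)=e(huw/q)X^uZ^w$ satisfy
\[
D(u,w)D(u',w')=e\big(h(wu'-uw')/q\big)\,D(u+u',w+w').
\]
The definitions give $A^\dagger XA=X$, $A^\dagger ZA=D(2a,1)$, $Q^\dagger XQ=D(1,2b)$ and $Q^\dagger ZQ=Z$. Thus $D\mapsto C^\dagger DC$ acts on the column vector $(u,w)$ by the matrix
\[
M=\begin{pmatrix}1+4ab&2a\\2b&1\end{pmatrix}\pmod q,\qquad\det M=1 .
\]
For $t\in\mathbb Z$ put $\jj_t=C^{-t}\jj\,C^t$ and $W_t=e(\jj_t/q)$. Then $W_t=D(u_t,w_t)$ with $(u_t,w_t)=M^t(0,1)$. Since $M$ preserves $wu'-uw'$,
\begin{equation}
W_t^lW_{t'}^{l'}=e\big(ll'\Phi(t'-t)\big)\,D(lu_t+l'u_{t'},\,lw_t+l'w_{t'}),\qquad
\Phi(d)=\frac{hu_d}{q}\bmod1 .
\label{weyl}
\end{equation}
In this picture (\ref{driven}) becomes
\begin{equation}
C^{-t}v_t=e(-\xi_t\jj_t)\cdots e(-\xi_1\jj_1)\ket0 .
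\label{inter}
\end{equation}

\medskip\noindent{\sc II.} \emph{Choice of the resonance.}
We now prescribe the phases $\Phi(d)$. Put $m=2\nu-1$ and
\[
t_i=4m^3+2mi^2+i\quad(1\le i\le m),\qquad
\mathcal D=\{t_1\}\cup\{t_i+t_{i'}:|i-i'|\le1\}.
\]
The differences $|t_i-t_{i'}|$ are below $3m^3$, the $t_i$ lie in $(4m^3,7m^3]$, and the sums lie in $(8m^3,14m^3]$. A sum determines $i+i'$ by its residue modulo $2m$. It then determines $i^2+i'^2$, and so the pair $\{i,i'\}$. Consequently
\begin{equation}
|t_i-t_{i'}|\notin\mathcal D,\qquad t_i\in\mathcal D\iff i=1,\qquad
t_i+t_{i'}\in\mathcal D\iff|i-i'|\le1 .
\label{sidon}
\end{equation}

Let $H$ be the least power of two above $28m^3$. Let $B\ge16$ be a power of two, to be fixed in step {\sc V}. Put $f=1/4$ on $\mathcal D$ and $f=0$ on the other integers of $[0,H)$, and extend $f$ by $f(d+H)=-f(d)$. The number $\rho=\sum_{d\ge0}f(d)B^{-d}$ satisfies $B^H\rho\equiv-\rho$ modulo $1$. We \emph{define} $q$ by writing $\rho=c/q$ in lowest terms. Then $q$ divides $B^H+1$ and is odd. Shifting the series gives
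\begin{equation}
cB^d/q\equiv f(d)\pmod1\quad\text{with error at most }1/(2B).
\label{digits}
\end{equation}
This also holds for negative $d$, with $B^{-1}$ taken modulo $q$, because both sides have period $2H$. Taking $d\in\mathcal D$ shows that $q>1$.

Modulo any prime factor of $q$ we have $B^H\equiv-1$. As $H$ is a power of two, $B$ has order exactly $2H$ there. Hence $B^d-B^{-d}$ is invertible modulo $q$ whenever $H\nmid d$. We can therefore define the invertible residues
\[
a\equiv c(B-B^{-1}),\qquad b\equiv(4aB)^{-1}(B-1)^2\pmod q .
\]
The trace of $M$ is now $B+B^{-1}$. By the Cayley--Hamilton theorem, $M^d=s_dM-s_{d-1}$ with $s_d=(B^d-B^{-d})/(B-B^{-1})$. It follows that
\begin{equation}
u_d\equiv2c(B^d-B^{-d}),\qquad M^H\equiv-1,\qquad \jj_{t+H}=-\jj_t .
\label{period}
\end{equation}
In particular $u_{-d}\equiv-u_d$, and $u_d$ is invertible when $H\nmid d$. For $0\le d<H/2$ we have $f(-d)=0$, so (\ref{digits}) gives
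\begin{equation}
\Phi(d)\equiv-\Phi(-d)\equiv\begin{cases}1/4,&d\in\mathcal D,\\0,&d\notin\mathcal D,\end{cases}
\qquad\text{with error at most }1/B .
\label{phases}
\end{equation}
Modulo $1$, the number $4\Phi(1)$ is a nonzero multiple of $1/q$ within $4/B$ of zero. Hence $q\ge B/4$.

\medskip\noindent{\sc III.} \emph{Encoded qubits.}
The operators $\Theta_t=\operatorname{sgn}\cos(2\pi\jj_t/q)$ are Hermitian and square to $1$. We show that $\Theta_{\pm t_i}$ act as Pauli operators on $m$ qubits. Put $R=B^{1/4}$ and $\eta=B^{-1/8}$, and smooth the sign function:
\[
\chi(y)=\frac2\pi\arctan(R\cos2\pi y)=\sum_{l\ \mathrm{odd}}\chi_l\,e(ly),\qquad
S_t=\chi(\jj_t/q)=\sum_{l\ \mathrm{odd}}\chi_lW_t^l .
\]
Write $R=2\varrho/(1-\varrho^2)$ with $0<\varrho<1$. Then $\chi(y)=(4/\pi)\re\arctan(\varrho\,e(y))$. This gives $\chi_{-l}=\chi_l$, $|\chi_l|=2\varrho^{|l|}/(\pi|l|)$ and $\sum_l|l\chi_l|=2R/\pi$. Clearly $\|S_t\|\le1$. We need three estimates.

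First, (\ref{weyl}) gives $W_t^lW_{t'}^{l'}=e(2ll'\Phi(t'-t))W_{t'}^{l'}W_t^l$. For odd $l,l'$ and $|t-t'|<H/2$, the phase is within $4\pi|ll'|/B$ of $-1$ if $|t-t'|\in\mathcal D$, and of $+1$ otherwise. With this sign, summation gives
\begin{equation}
S_tS_{t'}=\pm S_{t'}S_t+O(R^2/B)
\label{e1}
\end{equation}
in operator norm. The same holds with $W_{t'}$ in place of $S_{t'}$.

Second, $u_t+u_{-t}\equiv0$ and $D(0,w)\ket0=\ket0$. So (\ref{weyl}) gives $W_{-t}^l\ket0=e(-l^2\Phi(2t))W_t^{-l}\ket0$. Now $2t_i\in\mathcal D$, and $l^2\equiv1\pmod4$ for odd $l$. For $t=t_i$ the phase therefore differs from $-\ii$ by at most $\min(2,2\pi l^2/B)=O(|l|/\sqrt B)$. Hence
\begin{equation}
S_{-t_i}\ket0=-\ii S_{t_i}\ket0+O(R/\sqrt B).
\label{e2}
\end{equation}

Third, let $t=\pm t_i$. Since $u_t$ is invertible, $\bra0W_t^l\ket0=0$ unless $q\mid l$. Thus $\jj_t$ is uniformly distributed in the state $\ket0$. Using $1-\chi(y)^2\le2/(R|\cos2\pi y|)$ and comparing the sum with an integral, we get
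\begin{equation}
\big\|(1-S_t^2)\ket0\big\|^2\le\frac1q\sum_{j\in I_q}\min\Big(1,\frac{4}{R^2\cos^2(2\pi j/q)}\Big)=O\Big(\frac1R+\frac1q\Big)=O(\eta^2).
\label{e3}
\end{equation}
The errors in (\ref{e1}) and (\ref{e2}) are $O(\eta)$.

Define a linear map $V$ from $m$ qubits to $\mathbb C^q$ by
\[
V\ket\kappa=S_{t_1}^{\kappa_1}\cdots S_{t_m}^{\kappa_m}\ket0,\qquad\kappa\in\{0,1\}^m .
\]
Let $\sigma^x_i,\sigma^z_i$ be the Pauli matrices of these qubits, with $\sigma^z_0=\sigma^z_{m+1}=1$. Put
\[
\Sigma_i=\sigma^z_{i-1}\sigma^z_i\sigma^z_{i+1},\qquad\tau_i=-\ii\sigma^x_i\Sigma_i .
\]
Each $\tau_i$ is Hermitian and squares to $1$. We claim that, on every basis vector $\ket\kappa$ and with error $O(m\eta)$,
\begin{equation}
\Theta_{t_i}V\simeq V\sigma^x_i,\qquad\Theta_{-t_i}V\simeq V\tau_i,\qquad W_0V\simeq V\sigma^z_1 .
\label{pauli}
\end{equation}

For $t=\pm t_i$, the inequality $|\operatorname{sgn}\chi-\chi|\le1-\chi^2$ gives
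\[
\|(\Theta_t-S_t)V\ket\kappa\|\le\|(1-S_t^2)V\ket\kappa\|=O(m\eta),
\]
where we moved $S_t^2$ to the right by (\ref{e1}) and used (\ref{e3}). So $\Theta$ may be replaced by $S$ in (\ref{pauli}). We move each operator to the right through the factors of $V\ket\kappa$, reading the signs from (\ref{sidon}). The operator $S_{t_i}$ collects no sign. It supplies the $i$th factor if that is absent, and removes it by (\ref{e3}) if it is present. The operator $S_{-t_i}$ collects the eigenvalue of $\Sigma_i$ on $\ket\kappa$, and then becomes $-\ii S_{t_i}$ by (\ref{e2}). The operator $W_0$ collects $(-1)^{\kappa_1}$ and fixes $\ket0$. This proves (\ref{pauli}).

Next, $V$ is almost an isometry. The first relation and $V\ket{0\dots0}=\ket0$ give $\|V\ket\kappa\|=1+O(m^2\eta)$. Each $V\ket\kappa$ is, up to $O(m\eta)$, an eigenvector of the unitaries $W_0$ and $\ii\Theta_{t_i}\Theta_{-t_i}$, with the eigenvalues of $\sigma_1^z$ and $\Sigma_i$. These signs determine $\kappa_1,\kappa_2,\dots$ in turn. For $\kappa\ne\kappa'$, one of the unitaries therefore has opposite signs on $V\ket\kappa$ and $V\ket{\kappa'}$, and their scalar product is $O(m\eta)$. In conclusion, the relations (\ref{pauli}) and $V^\dagger V\simeq1$ hold in operator norm with error $O(\epsilon_1)$, where
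\[
\epsilon_1=m^22^mB^{-1/8}.
\]

\medskip\noindent{\sc IV.} \emph{Gates.}
By (\ref{period}), every block of $H$ consecutive times contains a time $t'$ with $\jj_{t'}=\pm\jj_t$, for any given $t$. If the drive is switched on only at $t'$, the block contributes to (\ref{inter}) one factor $e(\xi\jj_t)$, with $t$ and $\xi$ of our choice.

Write $[j]$ for the representative of $j$ in $I_q$, and put $j_*=(q-1)/2-\lfloor q/4\rfloor$. Choose an integer $l$ with $lu_1\equiv j_*$ and let $Y=e(l\jj_{t+1}/q)$. By (\ref{weyl}), $Y^\dagger\jj_tY=[\jj_t+j_*]$. For $j\in I_q$, the difference $[j+j_*]-[j-j_*]$ equals $2j_*$ if $|j|<q/4$, and $2j_*-q$ otherwise. This gives the exact identity
\begin{equation}
Y^\dagger\,e(\xi\jj_t)\,Y^2\,e(-\xi\jj_t)\,Y^\dagger=e\big(\xi(2j_*-q/2)\big)\exp(\ii\pi q\xi\,\Theta_t).
\label{gate}
\end{equation}
Five blocks with a rational drive thus produce $\exp(\ii\vartheta\Theta_t)$, up to a phase, for any multiple $\vartheta$ of $\pi/8$.

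We have $\exp(\ii\vartheta\Theta_t)=\cos\vartheta+\ii\Theta_t\sin\vartheta$. By (\ref{pauli}), the choices $t=\pm t_i$ implement $\exp(\ii\vartheta\sigma_i^x)$ and $\exp(\ii\vartheta\tau_i)$ on the encoded qubits, with error $O(\epsilon_1)$. Three such rotations give $\exp(\ii\vartheta\Sigma_i)$, because
\[
e^{\ii\pi\sigma^x_i/4}\,\tau_i\,e^{-\ii\pi\sigma^x_i/4}=\Sigma_i .
\]
Place the $\nu$ qubits of $\mathcal C$ at the odd sites, and keep the even sites in $\ket0$. Then $\Sigma_i$ acts as $\sigma_i^z$ for odd $i$, and as $\sigma^z_{i-1}\sigma^z_{i+1}$ for even $i$. Up to a phase, each gate of $\mathcal C$ is a product of at most three rotations about $\sigma^x$, $\sigma^z$ or $\sigma^z\sigma^z$, with $\vartheta$ a multiple of $\pi/8$. One gate therefore takes at most $45$ blocks.

Let $P$ be the least power of two with $P\ge45HN_g$, so that $P=O(\nu^3N_g)$. Define $\xi_1,\dots,\xi_P$ by these blocks, padded with zeros, and extend the drive by $\xi_{t+P}=-\xi_t$. Let $G$ be the product of the first $P$ factors in (\ref{inter}).

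The reversal of the drive has no effect. The parity $J\ket j=\ket{-j}$ commutes with $C$, so $J\jj_tJ=-\jj_t$. As $2H$ divides $P$, we have $\jj_{t+P}=\jj_t$, and the next $P$ factors multiply to $JGJ$. But $\Theta_t$ is an even function of $\jj_t$, so (\ref{gate}) gives $JGJ=G$. Hence, for all $r$ and up to a phase,
\begin{equation}
C^{-rP}v_{rP}=G^r\ket0=V\Psi_r+O(rN_g\epsilon_1),
\label{state}
\end{equation}
where $\Psi_r$ is $\mathcal C^r\ket{0\dots0}$ on the odd sites and $\ket{0\dots0}$ on the even ones.

\medskip\noindent{\sc V.} \emph{Readout.}
For $|y|\le1/2$ one has $y^2\le|e(y)-1|$ and $|y^2-1/4|\le|e(y)+1|$. Applied to each $V\ket\kappa$, the last relation in (\ref{pauli}) therefore gives
\[
q^{-2}\jj^2\,V=V(1-\sigma_1^z)/8+O(\epsilon_1).
\]
With (\ref{state}), $\jj_{rP}=\jj$ and $V^\dagger V\simeq1$, we obtain
\[
q^{-2}\bra{v_{rP}}\jj^2\ket{v_{rP}}=p_r/4+O\big((r+1)N_g\epsilon_1\big).
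\]
Now replace the drive by the sinusoid of Lemma~\ref{kron}. This changes each step of (\ref{driven}) by at most $\pi q2^{-d}$. Lemma~\ref{reduce} then gives a sawtooth map with
\[
\Big|\Delta(rP)-\frac{p_r}4\Big|=2^s\,O\big(N_gm^22^mB^{-1/8}+Pq2^{-d}+P\Lambda^{c_0}N^{-1/4}\big),\qquad r\le2^s .
\]
Choose $B$, $d$ and $N$, in this order, so that each term contributes at most $2^{-s}/3$. It suffices to take $\log B=O(s+m+\log N_g)$, and then $\log q=O(H\log B)$. Next, $d=O(s+\log(Pq))$, and Lemma~\ref{kron} bounds $\log\Lambda$ by a polynomial. Finally, $n_q=O(s+\log\Lambda)$. All these numbers are polynomial in $\nu,N_g,s$. Apart from the two lemmas, the construction uses only arithmetic on rationals of polynomial length. This proves Theorem~\ref{main}. \qed

\section{Complexity of Measurements}
\label{meas}

Consider the following coarse form of the measurement proposed in \cite{CM}. Given $n_q,\alpha,\beta,n_0,x_0$ and $t$, decide whether $\Delta(t)\ge1/5$ or $\Delta(t)\le1/10$, under the promise that one of the two holds. We call this the \emph{spreading problem}. As usual, BQP is the class of promise problems solved with bounded error in quantum polynomial time, and PSPACE the class solved with polynomial memory.

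\begin{theorem}\label{complete}
\begin{enumerate}
\item[(a)] With $t$ written in unary, the spreading problem is BQP-complete.
\item[(b)] With $t$ written in binary, it is PSPACE-complete.
\item[(c)] Suppose that a quantum algorithm solves it in time $t^{1-\gamma}\,\mathrm{poly}(n_q,\log t)$ for some $0<\gamma<1$. Then the parity of the number of satisfying assignments of a Boolean formula of polynomial size in $\nu$ variables can be found in quantum time $2^{(1-\gamma)\nu}\,\mathrm{poly}(\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Membership in BQP is the procedure of \cite{CM}. To prepare $\psi_0$ with a small constant error, take a uniform superposition of $O(\sqrt N)$ momenta around $n_0$. Rotate an ancilla so that its outcome $1$ has amplitude $\exp(-\pi(n-n_0)^2/N)\,e(-x_0n/N)$. This outcome occurs with constant probability. Then apply $\hat U^t$ with $O(tn_q^2)$ gates and measure $n$. A constant number of runs decides the problem.

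For hardness, take a circuit for any BQP problem, amplified so that $p_1\ge0.99$ or $p_1\le0.01$. Apply Theorem~\ref{main} with $s=5$, and put $t=P$.

(b) An entry of $\hat U^t$ can be computed by recursive squaring, recomputing intermediate entries when they are needed. The recursion has depth $O(\log t)$, and each level multiplies rounding errors by $O(N)$. Polynomially many digits therefore suffice, and $\Delta(t)$ is obtained with polynomial memory.

For hardness we use \cite[Thm.~1]{wocjan}. For every language in PSPACE it gives a polynomial-time generated family of circuits $\mathcal V$, and integers $r$ computable in polynomial time, with the following property. The operator $\mathcal V^r$ maps $\ket x\ket0\ket{0\dots0}$ to $\ket x\ket{f(x)}\ket{0\dots0}$, where $f(x)$ is the answer on input $x$. Conjugate $\mathcal V$ by the NOT gates that prepare $x$, and put the answer qubit first. Approximate the result within $1/(200r)$ by our gates, using the Solovay--Kitaev theorem \cite{NC}. Apply Theorem~\ref{main} with $s=5+\lceil\log_2r\rceil$, and put $t=rP$.

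(c) Let $\mathcal C$ evaluate the formula on a $\nu$-bit counter, add the value to the first qubit, clean its work qubits and increment the counter. It can be built exactly, since our gates generate the Toffoli gate. For $r=2^\nu$ the probability $p_r$ is the required parity. Apply Theorem~\ref{main} with $s=\nu+5$. Then $t=2^\nu P$, while $P$ and $n_q$ are polynomial in $\nu$.
\end{proof}

By part (a), a classical algorithm that estimates $\Delta(t)$ within $1/25$ in time polynomial in $n_q$ and $t$ would simulate every quantum computation, including Shor's factoring algorithm. Further amplification and a larger $s$ bring $\Delta(t)$ arbitrarily close to $0$ or $1/4$. The same conclusion thus holds for estimates within any fixed \emph{factor}.

Parts (b) and (c) concern the factor $t$ in the quantum cost. This is the factor that makes the gain for the localization length only quadratic in \cite{CM}. No method valid for all parameters can replace it by a power of $\log t$, unless BQP equals PSPACE. Obstructions of this kind were known for general Hamiltonians \cite{wocjan,AA}, and here they hold for the single family (\ref{map}). Even a reduction to $t^{1-\gamma}$ would refute the parity form of the quantum strong exponential-time hypothesis \cite{BPS,CCKPS}, which excludes the running time in (c).

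\section{Classical algorithm}
\label{clas}

The hard instances use a number of iterations that grows with the circuit. We now show that some growth is necessary. The algorithm samples paths of Weyl operators in the Heisenberg picture, as in \cite{PWB,rall}. Quadratic phases that are periodic modulo $N$ map one Weyl operator to another and are known to be simulable \cite{VdN1}. The point here is that arbitrary $\alpha,\beta$ cost only a factor $O(n_q)$ in weight per half step.

\begin{theorem}\label{classical}
Let $\alpha,\beta$ be arbitrary, and let $\psi_0$ be a coherent state or a momentum eigenstate $\ket{n_0}$. A randomized classical algorithm estimates $\Delta(t)$, or the probability that $n$ lies in a given interval at time $t$, with additive error $\epsilon$ and success probability at least $2/3$, in time
\[
(8n_q)^{4t+2}\,\epsilon^{-2}\,\mathrm{poly}\big(n_q,t,\log(1/\epsilon)\big).
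\]
\end{theorem}

\begin{proof}
Call a function $F$ on $I_N$ \emph{simple} if it is a sum of two terms, the $i$th equal to a constant phase times $e(\gamma_in)$ on an interval, possibly empty, and to zero elsewhere. Write $F(n)=\sum_{w\in I_N}F_w\,e(wn/N)$. The coefficients $F_w$ are geometric sums and can be evaluated in closed form. Let $w_i$ be an integer nearest to $N\gamma_i$, and let $d_i$ be the distance of $w$ from $w_i$ modulo $N$. The usual bound on geometric sums gives
\[
|F_w|\le\sum_{i=1,2}\frac1{\max(1,d_i)}.
\]
Draw uniformly $i\in\{1,2\}$, then $l\in\{0,\dots,n_q-1\}$, then an integer $d\in[-2^l,2^l]$. Put $w=w_i+d$ modulo $N$. The probability $\Pr(w)$ is easy to compute. Keeping only the least $l$ with $2^l\ge\max(1,d_i)$, we find
\[
\Pr(w)\ge\frac1{8n_q}\sum_{i=1,2}\frac1{\max(1,d_i)}.
\]
Thus $F$ is the mean of the random function $(F_w/\Pr(w))\,e(wn/N)$, whose weight has modulus at most $8n_q$.

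The indicator of an interval is simple. The function $(n-n_0)^2/N^2$ is the mean of the indicator of $\{n:(n-n_0)^2>y\}$, with $y$ uniform in $\{0,\dots,N^2-1\}$. This indicator is simple too. One draw therefore replaces either observable by a weighted Weyl operator $e(u\hat x/N)e(w\hat n/N)$, with $u=0$.

Let $[\,\cdot\,]$ now denote reduction to $I_N$. Since $e(u\hat x/N)\ket n=\ket{[n+u]}$,
\[
e(\beta\hat n^2)\,e(u\hat x/N)\,e(-\beta\hat n^2)=e(u\hat x/N)F(\hat n),\qquad F(n)=e\big(\beta([n+u]^2-n^2)\big).
\]
For $0\le u<N$, the number $[n+u]$ equals $n+u$ on one interval and $n+u-N$ on its complement. So $F$ is simple, and one draw returns a single Weyl operator. The kick is treated in the same way, with $\hat x$ and $\hat n$ exchanged. After $2t+1$ draws we have a Weyl operator $\mathcal W$ with a weight of modulus at most $(8n_q)^{2t+1}$. The mean of their product is the evolved observable.

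It remains to estimate $\langle\psi_0|\psi'\rangle$ for $\psi'=\mathcal W\psi_0$, which we do by sampling (compare \cite{VdN2}). Draw $n$ with probability $(|\psi_0(n)|^2+|\psi'(n)|^2)/2$. For a coherent state this is done by rejection sampling near the two centers. The number
\[
\frac{2\,\overline{\psi_0(n)}\,\psi'(n)}{|\psi_0(n)|^2+|\psi'(n)|^2}
\]
has modulus at most $1$ and the required mean. Multiply it by the weight. By Chebyshev's inequality, $O((8n_q)^{4t+2}\epsilon^{-2})$ samples suffice. Working with polynomially many digits, and cutting the Gaussian tails at the same accuracy, keeps the bias below $\epsilon/2$.
\end{proof}

At fixed $t$ this cost is polynomial in $n_q$ and $1/\epsilon$. The exponential gain at fixed $t$ found in \cite{CM} therefore holds over the fast Fourier transform, but not over the best classical method. At fixed $\epsilon$ the cost remains $N^{o(1)}$ for all $t=o(n_q/\log n_q)$.

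\section{Conclusions}
\label{concl}

We have determined the complexity of extracting the mean square deviation from the quantum sawtooth map on three time scales. It is classically easy for a fixed number of iterations, BQP-complete for polynomially many, and PSPACE-complete for exponentially many. In the second case the algorithm of \cite{BCMS}, followed by the measurement of \cite{CM}, is as powerful as any quantum algorithm, up to polynomial factors.

The three theorems are unconditional. Reading Theorem~\ref{complete} as a lower bound requires the complexity assumptions stated after it, and it concerns the worst case. Our hard instances start from a coherent state and use finely tuned parameters, with $T\approx2\pi q/N$ and exponentially large $K$. We have not proved hardness for a momentum eigenstate, for $K$ of order one, or for typical parameters. In particular, the optimal cost of finding the localization length in the regime studied in \cite{CM} remains open.

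\end{document}
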